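\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\wid}{\operatorname{width}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Merging, listing and counting lattice $d$-polytopes\\ with a given number of lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
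Blanco and Santos enumerated lattice $3$-polytopes of width larger than one by showing that, from seven lattice points on, each of them is \emph{boxed}, \emph{spiked} or \emph{merged}. We prove such a trichotomy for lattice $d$-polytopes of width larger than $w$, for all $d\ge3$ and $w\ge1$.

Fix any such $d$ and $w$ for which, for every $n$, finitely many of these polytopes have $n$ lattice points. Their number is then $\exp\Theta(n^{(d-1)/(d+1)})$, and we show that all but $O(n^{2^d-d-2})$ of them are merged. The last exponent is optimal for $w\ge 2d-3$.

We also show that these polytopes can be listed with polynomial delay and polynomial space. They can be counted exactly in time $\exp O(n^{(d-2)/(d+1)}\log^2n)$, far less than the length of the list.

\medskip\noindent\textbf{Keywords:} lattice polytopes, lattice width, enumeration, exact counting.

\noindent\textbf{MSC:} 52B20, 52B55, 05A15.
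\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about lattice $d$-polytopes that have a given \emph{size} (number of lattice points) and width larger than a given integer $w$. We describe their structure, list them and count them, for every $d\ge 3$ and every $w$ for which there are finitely many of each size.

Polytopes are classified up to \emph{equivalence}, that is, up to affine automorphisms of $\Z^d$. For a linear functional $f$ put $\wid_f(P)=\max_Pf-\min_Pf$. The \emph{width} of a lattice polytope, or of a finite subset of $\Z^d$, is the minimum of $\wid_f$ over the non-zero integer linear functionals. It is zero for sets that are not $d$-dimensional. A \emph{lattice projection} is an affine map $\pi:\R^d\to\R^k$ with $\pi(\Z^d)=\Z^k$.

Blanco and Santos proved that finitely many lattice $3$-polytopes of each size have width larger than one~\cite{BS5}. In~\cite{BS} they showed that each such polytope of size at least seven is boxed, spiked or merged. Boxed polytopes are finitely many, there are linearly many spiked ones of size $n$, and merged ones are recovered from pairs of polytopes of size $n-1$. This gave an enumeration algorithm, which they ran up to size eleven.

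Blanco, Haase, Hofmann and Santos~\cite{BHHS} extended the finiteness statement. There is a constant $w^\infty(d)$, the \emph{finiteness threshold width}, such that lattice $d$-polytopes of width $>w$ are finitely many in every size if and only if $w\ge w^\infty(d)$. One has $w^\infty(3)=1$, $w^\infty(4)=2$ and $w^\infty(d)\ge d-2$. For $(d,w)=(4,2)$ the smallest size, five, was classified by Iglesias-Vali\~no and Santos~\cite{IS}. Balletti~\cite{Balletti} gave an algorithm that lists lattice polytopes of any dimension by volume.

We first extend the trichotomy of~\cite{BS} to all dimensions and widths. If a finite set has width $>w$, call one of its points \emph{essential} if removing it leaves a set of width $\le w$.

\begin{definition}\label{def:types}
Let $P$ be a lattice $d$-polytope of width $>w$ and let $A=P\cap\Z^d$. We say that $P$ is:
\begin{itemize}
\item \emph{Merged}, if it has vertices $u\ne v$ such that $A\setminus\{u\}$ and $A\setminus\{v\}$ have width $>w$ and $A\setminus\{u,v\}$ is $d$-dimensional. It is \emph{strongly merged} if $u$ and $v$ can be chosen so that $A\setminus\{u,v\}$ itself has width $>w$.
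\item \emph{Boxed}, if all but at most $d+1$ points of $A$ lie in a parallelepiped $\bigcap_{i=1}^df_i^{-1}[c_i,c_i+w]$, where the $f_i$ are linearly independent integer functionals.
\item \emph{Spiked}, if there are a set $A^\circ\subseteq A$ of width $>w$ with $|A\setminus A^\circ|\le1$, and a lattice projection $\pi:\R^d\to\R^k$ with $1\le k<d$, such that $\pi$ maps the vertices of $P$ lying in $A^\circ$ injectively to essential points of $\pi(A^\circ)$.
\end{itemize}
\end{definition}

For $w=1$, merged has the same meaning as in~\cite{BS}. The other two notions are relaxed versions of those used there.

\begin{theorem}[see Section~\ref{sec:structure}]\label{thm:structure}
Let $d\ge3$ and $w\ge1$.
\begin{enumerate}
\item Every lattice $d$-polytope of width $>w$ is strongly merged, boxed or spiked. Boxed polytopes have size at most $(w+1)^d+d+1$, and spiked ones have at most $2^d-1$ vertices.
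\item Let $w\ge w^\infty(d)$. There is a finite list of lattice polytopes such that every polytope in (1) that is neither strongly merged nor boxed is spiked via a projection onto a member of the list. The classes of size $n$ that are not strongly merged number $O(n^{2^d-d-2})$, and can be computed in time $n^{O(1)}$.
\item Let $w\ge2d-3$. Then $\Omega(n^{2^d-d-1})$ classes of width $>w$ and size at most $n$ are not merged. So the exponent in (2) cannot be lowered for these $w$.
\end{enumerate}
\end{theorem}

The merging routine of~\cite{BS} works in every dimension. Hence Theorem~\ref{thm:structure} extends the enumeration procedure of that paper to all $w\ge w^\infty(d)$, for instance to $4$-polytopes of width larger than two. It needs no previous classification of small sizes.

That procedure stores all polytopes of size $n-1$ and examines them in pairs. Our second result avoids this, and is an improvement already for $(d,w)=(3,1)$. Let $S_{d,w}(n)$ be the number of classes of lattice $d$-polytopes of size $n$ and width $>w$.

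\begin{theorem}[see Section~\ref{sec:listing}]\label{thm:listing}
Fix $d\ge3$ and $w\ge w^\infty(d)$. There is an algorithm that, given $n$, outputs exactly one member of each of these $S_{d,w}(n)$ classes, with delay and working space $n^{O(1)}$.
\end{theorem}

Here \emph{delay} is the longest time that the algorithm runs without producing an output. The list has length $\exp\Theta(n^{(d-1)/(d+1)})$ (Proposition~\ref{prop:growth}), so no listing algorithm can be faster by more than a polynomial factor. Our third result, which takes most of the work, is that the numbers $S_{d,w}(n)$ can be found without the list.

\begin{theorem}[see Theorem~\ref{thm:count-volume}]\label{thm:counting}
Fix $d\ge3$ and $w\ge w^\infty(d)$. A deterministic algorithm computes $S_{d,w}(n)$ exactly in time
\[
\exp O\big(n^{(d-2)/(d+1)}\log^2n\big)=S_{d,w}(n)^{o(1)}.
\]
\end{theorem}

For example, the sequence $S_{3,1}(n)=9,76,496,2675,\dots$ ($n\ge5$) of~\cite{BS} grows as $\exp\Theta(n^{1/2})$ and can be computed in time $\exp O(n^{1/4}\log^2n)$. The geometric reason is that the normal fan of a lattice polytope of volume $V$ can be cut, at every scale, through only $O(V^{(d-2)/(d+1)}\log V)$ of its maximal cones. We prove this by bounding the sum of the exterior dihedral angles of a lattice polytope. The same algorithm counts polytopes by volume, with no hypothesis on the width.

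Section~\ref{sec:volume} contains the volume bound and the choice of coordinates used throughout. Sections~\ref{sec:structure}, \ref{sec:listing} and~\ref{sec:counting} prove the three theorems. Section~\ref{sec:final} determines the length of the list and discusses the limits of the counting method.

\begin{remark}
The hypothesis $w\ge w^\infty(d)$ is necessary, since otherwise some $S_{d,w}(n)$ is infinite. Our results on algorithms are asymptotic. We have not implemented them, and we add no new entries to the tables of~\cite{BS}.
\end{remark}

Throughout, $d\ge3$ and $w$ are fixed. The letters $c$ and $C$ denote positive constants that may change from line to line. They and the implied constants depend only on $d$ and $w$ unless stated otherwise, and algorithms may have such constants built in. The coordinate functionals are $x_1,\dots,x_d$, and $\vol$ is Euclidean volume.

\section{Volume and coordinates}\label{sec:volume}

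\subsection{A linear volume bound}

We start with a quantitative form of the study of lifts in~\cite{BHHS}. Let $t_1,\dots,t_N\in\Z^{d-1}$, with repetitions allowed, and suppose that $Q=\conv\{t_1,\dots,t_N\}$ has width $>w$. For $h\in\R^N$ put
\[
P_h=\conv\{(t_1,h_1),\dots,(t_N,h_N)\}.
\]
Let $\ell_y(h)$ be the length of the fiber of $P_h$ over $y\in Q$, and let $\Phi(h)=\sum_{y\in Q\cap\Z^{d-1}}\ell_y(h)$. For integer $h$ we have
\begin{equation}\label{eq:size}
|\size(P_h)-\Phi(h)|\le\size(Q).
\end{equation}
Distinguishing whether or not a functional involves $x_d$, we also get:
\begin{equation}\label{eq:fiber}
\text{if $\ell_y(h)>w$ for some $y\in Q$, then $P_h$ has width $>w$.}
\end{equation}
Let $L\subseteq\R^N$ be the $d$-dimensional space of vectors $(\alpha(t_1),\dots,\alpha(t_N))$ with $\alpha$ affine.

\begin{lemma}\label{lem:norm}
If $w\ge w^\infty(d)$, then $\Phi(h)$ and $\vol(P_h)$ define norms on $\R^N/L$.
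\end{lemma}

\begin{proof}
Let $K_y\subseteq\R^N$ be the polytope of coefficient vectors that express $y$ as a convex combination of the $t_i$. Then $\ell_y(h)=\max\{(\lambda-\mu)\cdot h:\lambda,\mu\in K_y\}$ is a seminorm that vanishes on $L$. Its kernel is rational if $y$ is a lattice point. So $\vol(P_h)=\int_Q\ell_y(h)\,dy$ is a seminorm with kernel $L$, and $\Phi$ is a seminorm with a rational kernel containing $L$.

Suppose that there is an integer vector $h\in\ker\Phi\setminus L$. The polytopes $P_{jh}$, $j=1,2,\dots$, have size at most $\size(Q)$ and unbounded volume. By~\eqref{eq:fiber} they have width $>w$ for large $j$. This contradicts $w\ge w^\infty(d)$.
\end{proof}

A lattice polytope is \emph{hollow} if it has no interior lattice point. We use three known facts:
\begin{itemize}
\item A lattice $d$-polytope with $k\ge1$ interior lattice points has volume at most $Ck$ (Pikhurko~\cite{Pikhurko}).
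\item In each dimension, all but finitely many classes of hollow lattice polytopes have a lattice projection onto a hollow lattice polytope of one dimension less (Nill and Ziegler~\cite{NZ}).
\item Hollow lattice $(d-2)$-polytopes have width at most $w^\infty(d)$ \cite[Theorem~1.7(5)]{BHHS}.
\end{itemize}

\begin{proposition}\label{prop:volume}
If $w\ge w^\infty(d)$, every lattice $d$-polytope $P$ of width $>w$ has $\vol(P)\le C\size(P)$.
\end{proposition}

\begin{proof}
By the first two facts we may assume that $P$ projects onto a hollow $(d-1)$-polytope $Q$. Projections do not decrease width, so by the third fact $Q$ does not project onto a hollow $(d-2)$-polytope. Hence there are finitely many possibilities for $Q$. At most two vertices of $P$ lie over each lattice point of $Q$, so $P$ is equivalent to some $P_h$ for one of finitely many lists $t_1,\dots,t_N$. Now use Lemma~\ref{lem:norm}, the equivalence of norms, and~\eqref{eq:size}.
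\end{proof}

\subsection{Reduced position}

For a lattice polytope $P$ let $P^*=P\cap\frac1{3d}\Z^d$. The \emph{moments} of $P$ are
\[
M(P)=\Big(\sum_{y\in P^*}1,\ \sum_{y\in P^*}y,\ \sum_{y\in P^*}yy^{T}\Big).
\]
They determine the mean of $P^*$, and the quadratic form $q$ that assigns to each linear functional its variance on $P^*$. Call $P$, or $M(P)$, \emph{reduced} if the mean lies in $[0,1)^d$ and
\[
0<q(x_1)\le\dots\le q(x_d),\qquad q\Big(\sum\xi_ix_i\Big)\ge c_0\sum\xi_i^2\,q(x_i)\quad\text{for all }\xi\in\R^d.
\]
By Minkowski's reduction theory~\cite[Chapter~12]{Cassels}, we can fix a rational $c_0=c_0(d)>0$ such that every lattice $d$-polytope is equivalent to a reduced one.

\begin{lemma}\label{lem:reduced}
Let $w\ge0$. There is an integer constant $C_0$ such that the following hold for every reduced $P$, with $a_i=\lceil C_0\sqrt{q(x_i)}\,\rceil$.
\begin{enumerate}
\item $q(x_1)\ge c$, $\ P\subseteq\prod[-a_i,a_i]$, and $a_1\cdots a_d\le C\vol(P)$.
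\item Every integer functional $f$ with $\wid_f(P)\le w$ has coefficients in $[-C_0,C_0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that, for every real linear functional $f$,
\begin{equation}\label{eq:variance}
c\wid_f(P)^2\le q(f)\le\wid_f(P)^2 .
\end{equation}
The second inequality is clear. For the first, write the Ehrhart polynomial of $P$ as $E(t)=\sum_{i=0}^d h_i^*\binom{t+d-i}d$, where all $h_i^*\ge0$ by~\cite{Stanley}. Then $|P^*|=E(3d)\le\binom{4d}dE(d)$. For each vertex $v$, the set $\frac13(P\cap\frac1d\Z^d)+\frac23v$ consists of $E(d)$ points of $P^*$. Take $v$ to maximize $f$, and then to minimize it. This gives two subsets of $P^*$, each a fixed proportion of it, whose $f$-values differ by at least $\wid_f(P)/3$. The claim follows.

Since $\wid_{x_i}(P)\ge1$, \eqref{eq:variance} gives $q(x_i)\ge c$, and $|x_i|\le2\wid_{x_i}(P)\le a_i$ on $P$ if $C_0$ is large. For $f=\sum\xi_ix_i$ we have $\wid_f(P)^2\ge c_0\sum\xi_i^2q(x_i)$, which gives (2). As $\wid_f(P)$ is the support function of $P-P$, the same inequality shows that $P-P$ contains an ellipsoid of volume $c\,a_1\cdots a_d$. Finally, $\vol(P-P)\le\binom{2d}d\vol(P)$ by the Rogers--Shephard inequality~\cite{Schneider}.
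\end{proof}

\begin{remark}\label{rem:cube}
Let $w\ge w^\infty(d)$. By Proposition~\ref{prop:volume} and Lemma~\ref{lem:reduced}, every lattice $d$-polytope of size $n$ and width $>w$ has an equivalent copy with lattice points in
\[
W=[-Cn,Cn]^d\cap\Z^d .
\]
For a $d$-dimensional set $A\subseteq W$, the following take time $n^{O(1)}$. We can find the vertices and lattice points of $\conv(A)$. We can list all copies of $A$ in $W$, since an equivalence is determined by the images of $d+1$ affinely independent points. And we can decide whether $A$ has width $>w$, since a functional is determined by its values on $d$ independent differences of points of $A$.
\end{remark}

\section{Boxed, spiked and merged $d$-polytopes}\label{sec:structure}

\subsection{A trichotomy}

The next lemma is a version for finite sets of the theorem of Codenotti and Freyer~\cite{CF} that lattice reduced convex bodies in $\R^k$ have at most $2^{k+1}-2$ vertices. Like theirs, its proof is the parity argument of Minkowski and Doignon~\cite{Doignon}.

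\begin{lemma}\label{lem:helly}
Every finite set $A\subseteq\Z^k$ of width $>w$ has a subset of width $>w$ with at most $2^{k+1}-2$ points. In particular, $A$ has at most $2^{k+1}-2$ essential points.
\end{lemma}

\begin{proof}
Choose a minimal set $z_1,\dots,z_r$ of differences of points of $A$ such that, with $b_1=\dots=b_r=w+1$, no non-zero integer functional satisfies
\begin{equation}\label{eq:system}
|f(z_i)|<b_i\qquad(i=1,\dots,r).
\end{equation}
For $i=1,\dots,r$ in turn, consider the non-zero integer functionals that satisfy all the inequalities but the $i$-th. They exist by minimality. Choose among them one, $f_i$, with $|f_i(z_i)|$ minimum, and replace $b_i$ by this minimum. This does not decrease $b_i$, and~\eqref{eq:system} still has no non-zero integer solution.

At the end, $|f_i(z_i)|=b_i$ and $|f_i(z_j)|<b_j$ for $j\ne i$. So $f_i/2$ and $(f_i+f_j)/2$, for $i\ne j$, are non-zero solutions of~\eqref{eq:system}, and cannot be integer. The $f_i$ thus lie in distinct non-zero classes modulo $2$, and $r\le2^k-1$. The points used to form the $z_i$ give the subset, which must contain every essential point.
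\end{proof}

We follow the dichotomy argument of~\cite[Section~2.1]{BS}, but apply it after deleting a vertex. This leaves no exceptional cases.

\begin{proof}[Proof of Theorem~\ref{thm:structure}(1)]
Suppose that $P$ is not strongly merged, and let $A=P\cap\Z^d$. If some vertex $u$ is not essential in $A$, put $A^\circ=A\setminus\{u\}$. Otherwise put $A^\circ=A$. In both cases $A^\circ$ has width $>w$, and every vertex $v$ of $P$ that lies in $A^\circ$ is essential in $A^\circ$. By Lemma~\ref{lem:helly},
\begin{equation}\label{eq:vertices}
\text{$P$ has at most $2^{d+1}-1$ vertices.}
\end{equation}
For each such $v$ choose a primitive integer functional $f_v$ that attains the width of $A^\circ\setminus\{v\}$. Let $F$ be the linear span of the $f_v$, and let $k=\dim F$.

If $k=d$, take $v_1,\dots,v_d$ with $f_{v_1},\dots,f_{v_d}$ independent. The set $A^\circ\setminus\{v_1,\dots,v_d\}$ has width $\le w$ for each of these functionals, so $P$ is boxed.

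If $k<d$, a basis of the lattice of integer functionals in $F$ defines a lattice projection $\pi:\R^d\to\R^k$. The set $\pi(A^\circ)$ has width $>w$, while $\pi(A^\circ\setminus\{v\})$ has width $\le w$ because $f_v$ factors through $\pi$. So $v$ is the only point of $A^\circ$ in its fiber, and $\pi(v)$ is essential. Hence $P$ is spiked.

The parallelepiped of a boxed polytope has at most $(w+1)^d$ lattice points. A polytope that is spiked via a projection to $\R^k$ has at most $2^{k+1}-1\le2^d-1$ vertices, by Lemma~\ref{lem:helly}.
\end{proof}

\subsection{The number of spiked polytopes}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(2)]
Boxed polytopes have bounded size, so there are finitely many. Let $P$ have size $n$ and be neither boxed nor strongly merged, and keep the notation above.

\emph{Finitely many projections.} We show that $\wid_{f_v}(P)\le C$ for each $v$. Choose lattice coordinates with $f_v=x_1$. The polytope $P'=\conv(A^\circ\setminus\{v\})$ has dimension $d$ or $d-1$ and at least $n-2$ lattice points. A triangulation using all of them shows that its volume, in its own dimension, is at least $cn$. If $\dim P'=d$ then $\wid_{x_1}(P')\le w$, and otherwise $x_1$ is constant on $P'$. In both cases some section of $P'$ by a hyperplane $x_1=\text{const}$ has $(d-1)$-volume at least $cn$. Now $P$ contains pyramids over this section, on opposite sides, with heights adding up to $\wid_{x_1}(P)$. By Proposition~\ref{prop:volume},
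\[
cn\wid_{x_1}(P)\le\vol(P)\le Cn .
\]
So $\pi(P)$ has bounded width for $k$ independent integer functionals, hence bounded volume. There are finitely many classes of lattice $k$-polytopes of bounded volume~\cite{LZ}.

\emph{The count for $k=d-1$.} Here $P$ is equivalent to some $P_h$, for one of finitely many lists $t_1,\dots,t_N$ with $d+1\le N\le2^d-1$. Adding to $h$ the values of an integer affine function gives an equivalent polytope, and these vectors form a subgroup of finite index in $L\cap\Z^N$. So each point of the lattice $\Z^N/(L\cap\Z^N)$, of rank $N-d$, accounts for $O(1)$ classes. By~\eqref{eq:size}, only points with $|\Phi(h)-n|\le C$ occur. As $\Phi$ is a norm, there are $O(n^{N-d-1})=O(n^{2^d-d-2})$ of them.

\emph{The count for $k\le d-2$.} Now $P$ has at most $N=2^{d-1}-1$ vertices, which forces $d\ge4$. By Proposition~\ref{prop:volume} and Lemma~\ref{lem:reduced}, $P$ has a copy in a box $\prod[-2^{j_i},2^{j_i}]$ with $O(n)$ lattice points, where the $j_i$ are non-negative integers. There are $O(\log^dn)$ such boxes, and so $O(n^N\log^dn)$ classes. This suffices, since $N<2^d-d-2$ for $d\ge4$.

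\emph{The computation.} By~\eqref{eq:vertices} and Remark~\ref{rem:cube}, it is enough to examine all subsets of $W$ with at most $2^{d+1}-1$ points.
\end{proof}

\subsection{An extremal family}

The base of our family is an integer analogue of the extremal reduced body of~\cite{CF}, the polar of the Voronoi cell of the lattice $A^*_{d-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}(3)]
Identify $\Z^{d-1}$ with $\{y\in\Z^d:\sum y_i=0\}$. Let $S$ range over the non-empty proper subsets of $\{1,\dots,d\}$, with complement $\bar S$, and let $f_S(y)=\sum_{i\in S}y_i$. Put $m_S=\lceil(w+1)/2\rceil$ if $1\in S$, and $m_S=\lfloor(w+1)/2\rfloor$ otherwise. Then $m_S+m_{\bar S}=w+1$ and $m_S\ge d-1$.

Choose a lattice point $t^S$ that is positive on $S$, negative on $\bar S$, and has $f_S(t^S)=m_S$. If $w$ is even and $1\in S$, then $m_S\ge d$, and we also require $t^S_1\ge2$. For $T\ne S$,
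\[
f_S(t^T)=m_T-\sum_{i\in S\triangle T}|t^T_i|<m_S .
\]
Indeed, $m_T\le m_S$ unless $w$ is even and $1\in T\setminus S$, and in that case $m_T=m_S+1$ and the sum is at least $2$. So $t^S$ is the unique maximizer of $f_S$ on $Q=\conv\{t^T\}$. Since $f_{\bar S}=-f_S$, we get $\wid_{f_S}(Q)=w+1$.

Every non-zero functional can be written as $f=\sum\xi_iy_i$ with $\min\xi_i=0$. Let $S$ be the support of $\xi$. Then $f(t^S)>0$, so the origin is interior to $Q$. If $f$ is integer, then $f(t^S)\ge m_S$ and $f(t^{\bar S})\le-m_{\bar S}$. So $Q$ has width $w+1$.

Let $N=2^d-1$, fix a small $\varepsilon>0$, and let $n$ be large. Lift the points $t^S$ to integer heights in $[0,\varepsilon n]$, and the origin to an integer height in $[2\varepsilon n,3\varepsilon n]$. All $N$ lifted points are vertices of their convex hull $P_h$, so we obtain $\Omega(n^N)$ distinct polytopes. They have size at most $n$. They have a fiber of length at least $\varepsilon n$, hence width $>w$ by~\eqref{eq:fiber}. The vertex over $t^S$ is essential because of $f_S$, so $P_h$ is not merged.

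Consider an equivalence between two of these polytopes. Its first $d-1$ coordinates are bounded on a long vertical segment, so they do not involve the height. The map is therefore $(y,z)\mapsto(g(y),\pm z+\alpha(y))$, where $g$ is an automorphism of $Q$ and $\alpha$ is an integer affine function with values $O(n)$ on $Q$. There are $O(n^d)$ such maps. Hence the family contains $\Omega(n^{N-d})$ classes.
\end{proof}

\section{The listing algorithm}\label{sec:listing}

We use the reverse search method of Avis and Fukuda~\cite{AF}. The task is to organize the classes of size exactly $n$ into a forest with few roots. Call $A\subseteq\Z^d$ \emph{lattice-convex} if $A=\conv(A)\cap\Z^d$.

\begin{proof}[Proof of Theorem~\ref{thm:listing}]
Let $W$ be as in Remark~\ref{rem:cube}. Let $X_1,X_2,\dots$ be the subsets of $W$ of width $>w$ with at most $2^{d+1}-2$ points. There are $n^{O(1)}$ of them. Let $o_j$ be the barycenter of $X_j$, and put
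\[
\gamma_j(y)=\min\{t\ge0:\ y-o_j\in t(\conv(X_j)-o_j)\}.
\]
The \emph{$j$-th order} sorts $W$ by $\gamma_j$, with ties broken lexicographically. Its initial segments are lattice-convex. Indeed, suppose that $y$ is a convex combination, with positive coefficients, of earlier points. By convexity of $\gamma_j$ they all tie with $y$, so they are all lexicographically smaller than $y$, which is impossible.

\emph{The forest.} Fix a class of size $n$ and width $>w$. Consider the pairs $(j,A)$ where $A\subseteq W$ is the set of lattice points of a member of the class and $X_j\subseteq A$. Such pairs exist by Lemma~\ref{lem:helly}. The \emph{potential} of a pair is $(j,\Sigma)$, where $\Sigma$ is the sum of the positions of the points of $A$ in the $j$-th order. The \emph{canonical pair} of the class is the one of lexicographically least potential, with ties broken by a fixed rule. It can be computed in time $n^{O(1)}$. The class is a \emph{root} if, in its canonical pair $(j,A)$, the set $A$ is an initial segment of the $j$-th order.

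Suppose that the class is not a root. Let $a$ be the last point of $A$, and let $I$ be the set of points of $W$ before $a$, so that $I\not\subseteq A$. All lattice points with $\gamma_j\le1$ belong to $A$. Hence $\gamma_j(a)>1$ and $a\notin X_j$. The set $A_0=A\cap I=A\setminus\{a\}$ is lattice-convex. Choose $y\in I\setminus A$, by a fixed rule, with $\conv(A_0\cup\{y\})$ minimal under inclusion.

Then $A'=A_0\cup\{y\}$ is lattice-convex, because any further lattice point of its convex hull would lie in $I\setminus A$ and give a smaller hull. It has $n$ points and contains $X_j$, so it has width $>w$. The class of $\conv(A')$ is declared the \emph{parent}. The pair $(j,A')$ has smaller potential than $(j,A)$, and there are $n^{O(1)}$ possible potentials. So we have a rooted forest of depth $n^{O(1)}$.

\emph{The traversal.} The roots are found among the initial segments of length $n$ of the various orders. The children of a class are found by listing its copies in $W$, exchanging one point in all possible ways, and computing the parents of those results that are lattice-convex of width $>w$. Both tasks take time $n^{O(1)}$, and canonical pairs remove repetitions. A depth-first traversal now visits each class once, with delay and space $n^{O(1)}$.
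\end{proof}

\section{The counting algorithm}\label{sec:counting}

In this section $w\ge0$ is arbitrary. By Proposition~\ref{prop:volume}, the next statement gives the running time in Theorem~\ref{thm:counting}.

\begin{theorem}\label{thm:count-volume}
Given an integer $V\ge2$, one can compute in time $\exp O(V^{(d-2)/(d+1)}\log^2V)$ the number of classes of lattice $d$-polytopes of width $>w$ and volume at most $V$ that have each possible Ehrhart polynomial.
\end{theorem}

Section~\ref{sec:burnside} reduces this to counting symmetric polytopes in a box. Section~\ref{sec:labels} encodes these polytopes by local conditions, and Section~\ref{sec:recursion} counts the solutions by a recursion. The geometric estimates behind the recursion are postponed to Section~\ref{sec:technical}.

\subsection{From classes to symmetric polytopes}\label{sec:burnside}

The \emph{record} of a lattice polytope $P$ consists of the following $O(1)$ numbers:
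\begin{itemize}
\item the sum over $P\cap\frac1j\Z^d$ of each monomial of degree at most two, for $1\le j\le3d$;
\item the value $\max_Pf$, for each integer functional $f$ with coefficients in $[-C_0,C_0]$.
\end{itemize}
After multiplying by a fixed common denominator, it is an integer vector $\rec(P)$. It determines the moments and the Ehrhart polynomial of $P$. If $P$ is reduced it also tells whether $P$ has width $>w$, by Lemma~\ref{lem:reduced}(2).

\begin{proposition}\label{prop:box}
Let $1\le a_1\le\dots\le a_d$ and $V\ge2$ be integers with $a_1\cdots a_d\le V$, and put
\[
B=V^{(d-2)/(d+1)}\log V .
\]
Let $\Gamma$ be a group of $O(1)$ affine automorphisms of $\Z^d$ with coefficients bounded by $V^{O(1)}$, and let $U$ be a $\Gamma$-invariant set of lattice points of $\prod[-a_i,a_i]$. Then the Laurent polynomial $\sum_P\mathbf z^{\rec(P)}$, summed over the non-empty $\Gamma$-invariant polytopes $P$ with vertices in $U$, can be computed in time $V^{O(B)}$.
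\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:count-volume}, assuming Proposition~\ref{prop:box}]
Call a \emph{candidate} any formal triple $M$ of moments, with entries in $(3d)^{-2}\Z$ bounded by a suitable $V^{O(1)}$, that is reduced and satisfies $q(x_1)\ge c$ and $a_1\cdots a_d\le CV$. There are $V^{O(1)}$ candidates. By Lemma~\ref{lem:reduced}, each class of volume at most $V$ has a member whose moments form a candidate.

Affine automorphisms of $\Z^d$ act on triples, compatibly with their action on polytopes. Suppose that $g$ sends one candidate to another, with forms $q$ and $q'$. The $i$-th row $f$ of the linear part of $g$ has $q(f)=q'(x_i)$, so its coefficients are bounded by $V^{O(1)}$. The translation part is then determined by the means. Thus, in time $V^{O(1)}$, we can select one candidate $M$ from each orbit that contains one, and compute its stabilizer $G_M$. This group is finite and embeds in $GL_d(\Z)$. By Minkowski's theorem on such groups, it has order $O(1)$.

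The classes with moments in the orbit of $M$ correspond to the $G_M$-orbits of polytopes with $M(P)=M$. These polytopes are $d$-dimensional and reduced, so they lie in the box $\prod[-a_i,a_i]$ given by $M$. For $g\in G_M$, apply Proposition~\ref{prop:box} to $\Gamma=\langle g\rangle$, with $CV$ in place of $V$. Take for $U$ the lattice points whose $\Gamma$-orbit lies in the box. The result gives the number of $g$-invariant polytopes with moments $M$, width $>w$ and any prescribed Ehrhart polynomial. By Burnside's lemma, the average over $g$ is the number of orbits. We add these averages over the selected $M$.
\end{proof}

The rest of this section proves Proposition~\ref{prop:box}. We may assume $U\neq\emptyset$.

\subsection{Polytopes as labellings}\label{sec:labels}

Call a non-decreasing sequence of $m\ge2$ positive integers, with product $\rho^{m+1}$, \emph{thick} if $m=2$ or its first term is at least $\rho$. If it is not thick, let $a<\rho$ be its first term and let $\rho'^{\,m}$ be the product of the others. Then
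\[
a\,\rho'^{\,m-3}=a^{3/m}\rho^{(m+1)(m-3)/m}\le\rho^{m-2}.
\]
Let $s\ge0$ be least such that $(a_{s+1},\dots,a_d)$ is thick. Put $m=d-s$ and $\rho^{m+1}=a_{s+1}\cdots a_d$. Applying the last inequality $s$ times gives
\begin{equation}\label{eq:thin}
a_1\cdots a_s\,\rho^{m-2}\log(2\rho)=O(B).
\end{equation}

For a linear functional $\xi=(\xi_1,\dots,\xi_d)$, let $\eta(\xi)$ be the positive multiple of $(a_i\xi_i)_{i>s}$ that lies on the boundary of $[-1,1]^m$. The map $\eta$ is defined and continuous outside a subspace of codimension $m\ge2$. The group $\Gamma$ acts on functionals by the dual of its linear action. Let $p=C_1V^2$, with $C_1$ a large integer constant. In the space of functionals, consider the arrangement formed by the hyperplanes
\[
\xi(u)=\xi(v)\quad(u\ne v\text{ in }U),\qquad p\,a_i\xi_i=t\,a_j\xi_j\quad(i,j>s,\ i\ne j,\ t\in\Z,\ |t|\le p),
\]
and their images under $\Gamma$. It has $V^{O(1)}$ faces and can be computed in time $V^{O(1)}$. Its open full-dimensional cones are the \emph{chambers}. Two chambers are \emph{adjacent} if they share a wall.

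On each chamber $\sigma$ the integers $\lfloor p\,\eta_i(g\xi)\rfloor$, for $1\le i\le m$ and $g\in\Gamma$, are constant. For each $i$, sort these $|\Gamma|$ integers increasingly. Concatenating the $m$ sorted lists gives the \emph{position} $\kappa(\sigma)\in[-p,p]^e$, where $e=m|\Gamma|=O(1)$. It has two properties:
\begin{itemize}
\item[(K1)] $\kappa(g\sigma)=\kappa(\sigma)$ for all $g\in\Gamma$.
\item[(K2)] The positions of adjacent chambers differ by at most one in each coordinate.
\end{itemize}
Property (K2) holds because each $\eta(g\xi)$ is continuous at a general point of the wall, and sorting does not increase distances in the maximum norm.

A \emph{labelling} of a $\Gamma$-invariant set of chambers is a map $\varphi$ from that set to $U$. It is \emph{admissible} if $\varphi(g\sigma)=g\varphi(\sigma)$ for all $g$ and $\sigma$, and if
\[
\xi(\varphi(\sigma))\ge\xi(\varphi(\sigma'))\qquad\text{whenever $\sigma$ and $\sigma'$ are adjacent and $\xi\in\sigma$.}
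\]
For non-empty $X\subseteq U$, let $\varphi_X(\sigma)$ be the unique point of $X$ at which the functionals in $\sigma$ are maximized. We write $\varphi_P$ when $X$ is the vertex set of $P$.

\begin{lemma}\label{lem:labels}
The map $P\mapsto\varphi_P$ is a bijection from the polytopes of Proposition~\ref{prop:box} to the admissible labellings of all chambers. Moreover, one can compute in time $V^{O(1)}$ integer vectors $r_0$ and $r(\sigma,v)$, bounded by $V^{O(1)}$, such that
\[
\rec(P)=r_0+\sum_\sigma r(\sigma,\varphi_P(\sigma))\qquad\text{for all these }P.
\]
\end{lemma}

\begin{proof}
Clearly $\varphi_P$ is admissible and its values are the vertices of $P$. Conversely, let $\varphi$ be admissible, and define $H(\xi)=\xi(\varphi(\sigma))$ for $\xi\in\sigma$. Then $H$ extends continuously and convexly across each wall. A segment between general points $\xi\in\sigma$ and $\xi'\in\sigma'$ meets only chambers and walls, so $H$ is convex on it. Comparing $H$ with its linear piece at $\xi'$ gives $\xi(\varphi(\sigma))\ge\xi(\varphi(\sigma'))$. Hence $\varphi=\varphi_P$, where $P$ is the convex hull of the labels, and $P$ is $\Gamma$-invariant.

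Assign each relatively open face $\tau$ of the arrangement to a chamber $\sigma_\tau$ whose closure contains it. For $\xi\in\tau$ we have $\max_P\xi=\xi(\varphi_P(\sigma_\tau))$. So each entry $\max_Pf$ of the record depends on one label.

For $y\in\R^d$, the set $\{\xi:\xi(y)>\max_P\xi\}$ is an open convex polyhedron, empty exactly when $y\in P$. Recall that the combinatorial Euler characteristic is additive, and equals $(-1)^k$ on a non-empty relatively open convex polyhedron of dimension $k$. Writing $[\,\cdot\,]$ for truth values, we get
\[
[y\in P]=1-\sum_\tau(-1)^{d-\dim\tau}\,\big[\,\xi(y)>\xi(\varphi_P(\sigma_\tau))\text{ for some }\xi\in\tau\,\big].
\]
Each summand depends on one label. Multiply by a monomial and sum over the $O(V)$ points $y$ of $\frac1j\Z^d$ in the box. This gives the remaining entries of the record.
\end{proof}

\subsection{The recursion}\label{sec:recursion}

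A \emph{block} is a product $\beta\subseteq[-p-1,p+1]^e$ of $e$ closed intervals with integer endpoints and positive lengths. The \emph{chambers of $\beta$} are those with $\kappa(\sigma)\in\beta$. Such a chamber is \emph{inner} if its position is interior to $\beta$; the others form the \emph{frontier}. A \emph{layer} of $\beta$ is the set of its chambers with a prescribed value $t$ of one coordinate $\kappa_j$. The frontier is the union of $2e$ \emph{extreme} layers.

A block is \emph{small} if all its sides have length at most $3V$. For any other block we fix a longest side, in direction $j$, say. The integers $t$ in the middle third of that side are the \emph{cuts} of the block. The layer of the cut $t$ is the one given by $\kappa_j=t$.

A labelling is \emph{simple} if it is a restriction of $\varphi_X$ for some $X\subseteq U$ with $|X|\le C_2B$. Restrictions of simple labellings are simple, and any set of chambers has $V^{O(B)}$ simple labellings. We prove the following in Section~\ref{sec:technical}.

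\begin{lemma}\label{lem:cut}
The constants $C_1$ and $C_2$ can be chosen so that, for each polytope $P$ of Proposition~\ref{prop:box}:
\begin{enumerate}
\item $\varphi_P$ is simple on the set of chambers of each small block.
\item Every other block has a cut on whose layer $\varphi_P$ is simple.
\end{enumerate}
\end{lemma}

Which cuts are simple depends on $P$, and there are usually many. To count each $P$ once we use inclusion--exclusion over cuts, evaluated by dynamic programming. Nederlof~\cite{Nederlof} used this device to count patterns in planar graphs.

\begin{proof}[Proof of Proposition~\ref{prop:box}]
We define an integer $\mu_\beta(\varphi)$ for each block $\beta$ and each admissible labelling $\varphi$ of its chambers. If $\beta$ is small, $\mu_\beta(\varphi)$ is $1$ when $\varphi$ is simple and $0$ when it is not. Otherwise, let $J(\varphi)$ be the set of cuts on whose layers $\varphi$ is simple, and put
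\begin{equation}\label{eq:mu}
\mu_\beta(\varphi)=\sum_{\emptyset\ne T\subseteq J(\varphi)}(-1)^{|T|+1}\prod_{\beta'\in\beta/T}\mu_{\beta'}(\varphi|_{\beta'}).
\end{equation}
Here $\beta/T$ is the set of $|T|+1$ blocks into which the parallel cuts in $T$ divide $\beta$.

If $\varphi$ is the restriction of some $\varphi_P$, then $\mu_\beta(\varphi)=1$. For small blocks this is Lemma~\ref{lem:cut}(1). For the others, each product in~\eqref{eq:mu} is $1$ by induction on $\vol(\beta)$. The signs add up to $1$ because $J(\varphi)\ne\emptyset$, by Lemma~\ref{lem:cut}(2).

Call a labelling $\psi$ of the frontier of $\beta$ \emph{good} if it is simple on each extreme layer. There are $V^{O(B)}$ pairs $(\beta,\psi)$ with $\psi$ good. For each of them let
\[
Z(\beta,\psi)=\sum_{\varphi}\mu_\beta(\varphi)\prod_{\sigma\text{ inner}}\mathbf z^{r(\sigma,\varphi(\sigma))},
\]
where $\varphi$ runs over the admissible labellings of the chambers of $\beta$ that extend $\psi$. In the largest block, $[-p-1,p+1]^e$, all chambers are inner. By Lemma~\ref{lem:labels}, its polynomial $Z$ is $\mathbf z^{-r_0}\sum_P\mathbf z^{\rec(P)}$.

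We compute all $Z(\beta,\psi)$ in order of increasing volume of $\beta$. For a small block we run through the simple labellings. For any other block we substitute~\eqref{eq:mu} and exchange the sums. The outer sum is now over the sequences
\[
(t_1,\psi_1),\dots,(t_k,\psi_k),\qquad k\ge1,
\]
where $t_1<\dots<t_k$ are cuts and $\psi_i$ is a simple labelling of the layer of $t_i$ that agrees with $\psi$ where both are defined. Such a sequence induces good labellings on the frontiers of the $k+1$ sub-blocks.

By (K1) and (K2), the two chambers in any admissibility condition belong to a common sub-block. So the sum over the remaining labels factors, and the sequence contributes the product of:
\begin{itemize}
\item the sign $(-1)^{k+1}$;
\item the monomials $\mathbf z^{r(\sigma,\psi_i(\sigma))}$ of the inner chambers of $\beta$ in the $k$ layers;
\item the polynomials $Z$ of the $k+1$ sub-blocks.
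\end{itemize}
Apart from a global sign, each factor depends only on $\psi$ and on one term of the sequence or two consecutive terms. Thus $Z(\beta,\psi)$ is a weighted sum over the paths of an acyclic digraph with $V^{O(B)}$ nodes $(t,\psi_t)$. It is evaluated with $V^{O(B)}$ ring operations.

All polynomials involved have $O(1)$ variables and exponents bounded by $V^{O(1)}$. Induction in~\eqref{eq:mu} gives $|\mu_\beta(\varphi)|\le2^{(2p+2)(\vol(\beta)-1)}$, and the numbers of labellings and of sets of cuts are at most $\exp(V^{O(1)})$. So all coefficients have $V^{O(1)}$ digits, and each operation takes time $V^{O(1)}$.
\end{proof}

\subsection{Technical lemmas for the proof of Lemma~\ref{lem:cut}}\label{sec:technical}

In the next two lemmas $(a_1,\dots,a_m)$ is any thick sequence with $m\le d$. We write $\rho^{m+1}=a_1\cdots a_m$ and $\Lambda=\prod_{i=1}^ma_i^{-1}\Z$, and $|\cdot|$ is the standard norm of $\R^m$. A \emph{ridge} of an $m$-polytope is a face $G$ of dimension $m-2$. Its \emph{exterior angle} $\theta_G$ is the angle of its two-dimensional normal cone.

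\begin{lemma}\label{lem:angles}
Let $R$ be an $m$-polytope with vertices in $\Lambda$. Let $\|\cdot\|\ge|\cdot|$ be a Euclidean norm in which $R$ has diameter $O(1)$. Then the exterior angles of $R$, measured with $\|\cdot\|$, satisfy
\[
\sum_G\theta_G=O\big(\rho^{m-2}\log(2\rho)\big).
\]
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=2$ the sum is $2\pi$. Let $m\ge3$. For a ridge $G$, let $L_G$ be the linear space parallel to it, and let $\Delta_G$ be the covolume of $\Lambda\cap L_G$ in the standard norm. We treat three kinds of ridges.

\emph{Ridges with $\Delta_G\ge\rho^{2-m}$.} Measure volumes with $\|\cdot\|$. The set of points at distance at most one from $R$ has volume $O(1)$. It contains disjoint wedges of volume $\theta_G\vol_{m-2}(G)/2$ along the ridges. Since $\vol_{m-2}(G)\ge\Delta_G/(m-2)!$, these ridges contribute $O(\rho^{m-2})$.

\emph{Ridges parallel to the last coordinate axis.} Project along this axis and give $\R^{m-1}$ the quotient norm. It dominates the standard norm, and the projection of $R$ has diameter $O(1)$ in it. The ridges in question project to distinct ridges with the same exterior angles. The sequence $(a_1,\dots,a_{m-1})$ has parameter $(\rho^{m+1}/a_m)^{1/m}\le\rho$, so it is thick. The induction hypothesis bounds this contribution.

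\emph{The remaining ridges.} Ridges with the same $L_G$ have normal cones with disjoint relative interiors in one plane, so they contribute at most $2\pi$ in total. It is enough to show that $O(\rho^{m-2}\log(2\rho))$ spaces $L_G$ remain.

The dual lattice $\Lambda^*=\prod a_i\Z$ has covolume $\rho^{m+1}$. Hence $\Lambda^*\cap L_G^\perp$ has covolume $\Delta_G\,\rho^{m+1}\le\rho^3$. Rescale it by $1/\rho$, and put
\[
\alpha_i=a_i/\rho\ge1,\qquad \Lambda'=\prod\alpha_i\Z,\qquad\text{so that}\quad\alpha_1\cdots\alpha_m=\rho .
\]
The two-dimensional lattice $\Lambda'\cap L_G^\perp$ has covolume at most $\rho$. As $L_G$ does not contain the last axis, this lattice has a basis $y,z$ with $y_m=0$ and $z_m\ne0$.

Fix $y$, and let $r=|y_i|\ge1$ be its maximum norm. Subtracting a multiple of $y$, we may assume $0\le z_i<r$. This leaves $r/\alpha_i$ choices for $z_i$. The minors of the basis are bounded by the covolume, so
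\[
|y_iz_j-y_jz_i|\le\rho\qquad\text{for all }j.
\]
For $j=m$ this gives $r\le\rho/\alpha_m$. For each $j\ne i$ it confines $z_j$ to an interval of length $2\rho/r\ge2\alpha_j$, which leaves $O(\rho/(r\alpha_j))$ choices. So the number of spaces $L_G$ for a given $y$ is
\[
O\Big(\frac{r\,(\rho/r)^{m-1}}{\alpha_1\cdots\alpha_m}\Big)=O\big((\rho/r)^{m-2}\big).
\]
Finally, for $1\le r\le\rho/\alpha_m$, the number of vectors $y$ with maximum norm in $[r,2r)$ is
\[
O\Big(\prod_{j<m}\max(1,r/\alpha_j)\Big)=O(r^{m-2}).
\]
Indeed, if $r\le\alpha_{m-1}$ the last factor is $1$ and the others are at most $r$. Otherwise the product equals $r^{m-1}\alpha_m/\rho\le r^{m-2}$. Summing over the $O(\log(2\rho))$ dyadic ranges of $r$ completes the proof.
\end{proof}

We now pass from ridges to vertices, and localize. The passage uses a truncation in the spirit of Andrews~\cite{Andrews}. We also use his theorem that a lattice $j$-polytope of volume $V'$, with $j\ge2$, has $O(V'^{(j-1)/(j+1)})$ vertices. Below, $\diam$ is diameter in the maximum norm, and $\diam\emptyset=0$.

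\begin{lemma}\label{lem:local}
Let $X\subseteq\Lambda\cap[-1,1]^m$, let $\delta>0$, and let $Y$ be a subset of a facet of $[-1,1]^m$ with $\diam Y\le\delta$. For $v\in X$, let $Y_v$ be the set of $\eta\in Y$ such that $v$ is the unique maximizer of $x\mapsto\eta\cdot x$ on $X$.
\begin{enumerate}
\item If $\delta\le c/(a_1\cdots a_m)$, then $O(\rho^{m-2})$ of the sets $Y_v$ are non-empty.
\item For every $\delta$, we have $\sum_v\diam Y_v=O\big(\delta\rho^{m-2}\log(2\rho)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\delta\le2$. Deleting the points with $Y_v=\emptyset$ can only enlarge the other sets, so we may also assume that all $Y_v$ are non-empty. Then $X$ is the vertex set of $\conv(X)$.

Suppose first that $X$ has dimension $j<m$. If $j\le1$, then $|X|\le2$. Otherwise $m\ge3$. Project onto $j$ coordinates so that the projection is injective on the affine hull of $X$, and rescale. This gives a lattice $j$-polytope with $|X|$ vertices and volume $O(a_2\cdots a_m)=O(\rho^m)$. Since $(j-1)/(j+1)\le(m-2)/m$, Andrews' theorem gives $|X|=O(\rho^{m-2})$. Both claims follow.

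Now let $X$ be $m$-dimensional. Let the facet be given by $\eta_l=1$ or by $\eta_l=-1$, and fix $\eta^0\in Y$. For $u,v\in X$ and $\eta\in Y_v$,
\[
\eta^0\cdot(u-v)\le(\eta^0-\eta)\cdot(u-v)\le2m\delta .
\]
Let $T$ be the linear map that replaces the coordinate $x_l$ by $\eta^0\cdot x/\delta$. Then $TX$ has diameter $O(1)$, the map $T^{-1}$ has norm $O(1)$, and $|\det T|=1/\delta$. In particular
\[
\frac1{m!\,a_1\cdots a_m}\le\vol(\conv X)=O(\delta).
\]
So this case does not occur in (1), if $c$ is small.

For (2), write each $\eta\in Y$ as $\eta^0+\delta\zeta$, where $\zeta_l=0$ and all $|\zeta_i|\le1$. Then $\eta\cdot x=\delta\,(\mathbf e_l+\zeta)\cdot Tx$, with $\mathbf e_l$ the $l$-th unit vector. Hence the interior $N_v$ of the normal cone of $\conv(TX)$ at $Tv$ contains two vectors at an angle of at least $c\diam(Y_v)/\delta$. Let $\omega$ be a uniformly random unit vector. The hyperplane $\omega^\perp$ separates two vectors at angle $\theta$ with probability $\theta/\pi$. Therefore
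\begin{equation}\label{eq:crofton}
\sum_v\diam Y_v\le C\delta\ \mathbb E\,\#\{v:\ N_v\cap\omega^\perp\ne\emptyset\}.
\end{equation}

Let $R$ be the convex hull of the midpoints of pairs of distinct points of $TX$. It is $m$-dimensional: since $|X|\ge3$, every difference of two points of $TX$ is twice a difference of two midpoints. Let $R_\omega$ be the orthogonal projection of $R$ to $\omega^\perp$.

A vector in $N_v\cap\omega^\perp$ strictly separates $Tv$ from $R$. If there is one, the projection of $Tv$ lies strictly beyond some facet of $R_\omega$. Two distinct points of $TX$ cannot project beyond the same facet, because their midpoint is in $R$. So the number of $v$ counted in~\eqref{eq:crofton} is at most the number of facets of $R_\omega$.

For almost all $\omega$, these facets correspond to the ridges of $R$ whose two facet normals are separated by $\omega^\perp$. Their expected number is $\frac1\pi\sum_G\theta_G$. We conclude by Lemma~\ref{lem:angles}, applied to $2T^{-1}R$, which has vertices in $\Lambda$, and to the norm $\|x\|=C|Tx|$.
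\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
We return to the notation of Sections~\ref{sec:labels} and~\ref{sec:recursion}. Let $D$ be the length of a longest side of the block $\beta$, and put $\delta=(D+1)/p$. If $\xi$ lies in a chamber $\sigma$ of $\beta$, each $\lfloor p\,\eta_i(\xi)\rfloor$ is a coordinate of $\kappa(\sigma)$. So $\eta_i(\xi)$ lies in one of $|\Gamma|$ intervals of length at most $\delta$, determined by $\beta$. Thus $\eta(\xi)$ lies in one of $O(1)$ sets $Y$, each contained in a facet of $[-1,1]^m$ and of diameter at most $\delta$.

Group the vertices of $P$ by their first $s$ coordinates. There are $O(a_1\cdots a_s)$ groups. After dropping these coordinates and dividing each remaining $x_i$ by $a_i$, each group becomes a set $X$ as in Lemma~\ref{lem:local}, for the thick sequence $(a_{s+1},\dots,a_d)$. For a vertex $v$, define $Y_v$ with respect to its group. If $\xi$ lies in a chamber of $\beta$ with label $v$, and $\eta(\xi)\in Y$, then $\eta(\xi)\in Y_v$.

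If $\beta$ is small, then $\delta\le4/(C_1V)$. For large $C_1$, Lemma~\ref{lem:local}(1) and~\eqref{eq:thin} show that $\varphi_P$ takes $O(B)$ values on the chambers of $\beta$.

Now let $D>3V$. Call a pair $(v,t)$ \emph{incident} if some chamber of $\beta$ has label $v$ and satisfies $\lfloor p\,\eta_i\rfloor=t$ for some $i$. By Lemma~\ref{lem:local}(2) and~\eqref{eq:thin}, the number of incident pairs is at most
\[
m\sum_Y\sum_v(p\diam Y_v+2)=O(p\,\delta B+|U|)=O(DB),
\]
where we used $|U|=O(V)=O(D)$. If $v$ is a label in the layer of a cut $t$, then $(gv,t)$ is incident for some $g\in\Gamma$. This follows from the definition of $\kappa$, property (K1) and the invariance of $P$. There are at least $D/6$ cuts, so on the layer of one of them $\varphi_P$ takes $O(B)$ values.

Finally, if $X$ is the set of values of $\varphi_P$ on a non-empty set of chambers, then $\varphi_P=\varphi_X$ on that set. So both restrictions are simple when $C_2$ is large.
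\end{proof}

\section{The length of the enumeration}\label{sec:final}

It remains to compare our running times with the length of the list. Given Proposition~\ref{prop:volume}, this follows from classical arguments on the number of lattice polytopes of bounded volume.

\begin{proposition}\label{prop:growth}
If $w\ge w^\infty(d)$, then $\log S_{d,w}(n)=\Theta(n^{(d-1)/(d+1)})$ as $n\to\infty$.
\end{proposition}

\begin{proof}
B\'ar\'any and Vershik~\cite{BV} proved that there are $\exp O(V^{(d-1)/(d+1)})$ classes of lattice $d$-polytopes of volume at most $V$. With Proposition~\ref{prop:volume}, this gives the upper bound.

For the lower bound we adapt Arnold's parabola construction~\cite{Arnold}. Let $r=\lfloor\varepsilon n^{1/(d+1)}\rfloor$, with $\varepsilon>0$ a small constant. The convex set $\{(y,z):y\in[0,r]^{d-1},\ z\ge|y|^2\}$ has the $(r+1)^{d-1}$ lattice points $(y,|y|^2)$ among its extreme points. Delete any subset of them. Order the remaining lattice points by $z$, with ties broken lexicographically, and keep the first $n$.

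The result is a lattice-convex subset of $[0,2n]^d$ that contains all the undeleted points with $z\le(d+1)r^2$. So it determines the deleted subset. It also contains all lattice points of a cube of side $r$, so it has width $>w$ for large $n$. Each class has $n^{O(1)}$ copies in $[0,2n]^d$. Hence $S_{d,w}(n)\ge2^{(r+1)^{d-1}}n^{-O(1)}$.
\end{proof}

The exponent $(d-2)/(d+1)$ cannot be improved just by choosing better cuts. The polytope $\conv\{(y,|y|^2):y\in\{0,\dots,r\}^{d-1}\}$ has volume $V=\Theta(r^{d+1})$, and its graph contains the $(d-1)$-dimensional grid of side $r$. Splitting this grid into parts of comparable size requires removing $\Omega(r^{d-2})=\Omega(V^{(d-2)/(d+1)})$ vertices. This is a limit of the method, and we prove no lower bound for other counting algorithms.

\begin{question}
Can $S_{d,w}(n)$ be computed in time $\exp O(n^{\gamma})$ for some $\gamma<(d-2)/(d+1)$?
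\end{question}

Theorem~\ref{thm:structure} gives the exact exponent for the number of non-merged polytopes whenever $w\ge\max\{w^\infty(d),2d-3\}$. For smaller $w$ the exponent can be lower. For $(d,w)=(3,1)$ it is $1$ by~\cite{BS}, while for $d=3$ and $w\ge3$ it is $3$.

\begin{question}
What is the order of growth of the number of non-merged polytopes in the remaining cases with $w^\infty(d)\le w<2d-3$?
\end{question}

\end{document}
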